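\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}

\begin{document}

\title[Quasi-isometry of Galton--Watson trees]{A short proof of the quasi-isometry classification of Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J80; Secondary 51F30, 05C70}
\keywords{Galton--Watson tree, quasi-isometry, perfect matching, renewal process}

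\begin{abstract}
Athreya and Troscheit recently determined when two independent Galton--Watson trees with finitely supported offspring laws are quasi-isometric. We give a short, self-contained proof of their full classification. The two trees are explored until they have the same large number of unexplored infinite subtrees, and these subtrees are then paired by a perfect matching. A single induction covers the chain and bushy regimes, all arities, and unequal laws. It uses neither labels nor a binary encoding, and so avoids the Markov matching theorem behind the original proof. It also gives an exponential tail for the quasi-isometry constant.
\end{abstract}

\maketitle

\part{Introduction and main results}

\section{Introduction}

\paragraph*{\bf Random trees at large scales}
An infinite Galton--Watson tree contains every finite configuration that its offspring law permits. These may include long paths without branching and deep finite dead ends. A quasi-isometry between two such trees has to find a partner for each of these features, on both sides and with a single distortion constant. When the trees are independent, the features occur in unrelated places.

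\paragraph*{\bf Deterministic trees}
Without such features there is little to distinguish. Papasoglu~\cite{Pap} proved the bi-Lipschitz equivalence of the regular trees of degree three or more. Mosher--Sageev--Whyte~\cite[\S2.1]{MSW} observed that trees of bounded degree which branch uniformly often are all quasi-isometric. Goldsborough--Zbinden~\cite{GZ} showed that, up to bounded error, every self-quasi-isometry of a regular tree comes from an inductive construction on subtrees.

\paragraph*{\bf Independent random spaces}
The comparison of independent samples of a random metric space is discussed by Benjamini~\cite{Ben}. For Poisson processes on the line it was studied by Peled~\cite{Pel} and settled positively by Basu--Sly~\cite{BS}. For random subsets of products of regular trees, Li--Yu--Zheng~\cite{LYZ} obtained a negative answer. Athreya--Troscheit~\cite{AT} solved the problem for Galton--Watson trees with bounded offspring. Their proof is long, and our purpose is to give a short one.

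\subsection{The classification}
The answer involves one arithmetic invariant, introduced in~\cite{AT}.

\begin{definition}[Branching semigroup]
For an offspring law $\theta$ with $\theta_0=0$, let $\Lambda_\theta$ be the additive submonoid of $\bbN_0$ generated by the numbers $k-1$ with $\theta_k>0$.
\end{definition}

\begin{theorem}[{Classification; Athreya--Troscheit~\cite[Theorem~1.2]{AT}}]\label{thm:main}
The finite trees form one quasi-isometry class, which contains no infinite tree. A finitely supported offspring law $\theta$ that is supercritical or has $\theta_1=1$ lies in exactly one of the following classes.
\begin{itemize}[leftmargin=4em]
\item[$(\mathrm R)$] The ray class: $\theta_1=1$. The tree is the ray.
\item[$(\mathrm F)$] The full tree class: $\theta_0=\theta_1=0$. The tree is quasi-isometric to the binary tree.
\item[$(\mathrm C_\Lambda)$] The chain class of the semigroup $\Lambda$: $\theta_0=0<\theta_1<1$ and $\Lambda_\theta=\Lambda$.
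\item[$(\mathrm B)$] The bushy class: $\theta_0>0$.
\end{itemize}
Let $\cT,\cT'$ be independent Galton--Watson trees with two such laws $\theta,\theta'$, each conditioned to be infinite. If the laws lie in the same class, then almost surely there is a root-preserving quasi-isometry $\cT\to\cT'$. Otherwise, almost surely there is no quasi-isometry between $\cT$ and $\cT'$.
\end{theorem}

\subsection{A quantitative form}
The difficult part of Theorem~\ref{thm:main} is the existence of a quasi-isometry in the chain and bushy classes. We prove it with a rate.

\begin{theorem}[Universality with an exponential tail]\label{thm:tail}
Suppose that $\theta$ and $\theta'$ both lie in $(\mathrm B)$, or both lie in one class $(\mathrm C_\Lambda)$. There are $C,\gamma>0$, depending only on the two laws, such that for every integer $D\geq1$,
\[
 \bbP(\text{no root-preserving $D$-quasi-isometry $\cT\to\cT'$ exists})\leq Ce^{-\gamma D}.
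\]
\end{theorem}

For laws on $\{1,2\}$, an exponential bound with an explicit rate is proved in~\cite{AT}. For general supports, the proofs there give bounds of order $\exp(-\gamma D^{1/2})$ in the chain regime and $\exp(-\gamma D^{1/32})$ in the bushy regime.

\subsection{Ideas of the proof}

\paragraph*{\bf The original argument}
In~\cite{AT}, each tree is decomposed into a skeleton and finite shapes. The shapes are quantised into labels, and couplings give these labels a common law, independent of the arities. Both skeletons are then encoded on the binary tree and matched by an automorphism. The encoding makes the labels dependent, and some subtrees then have no chance of being matched. The Markov matching theorem~\cite[Theorem~6.1]{AT} is developed to control this.

\paragraph*{\bf Synchronising the trees}
We fix no encoding in advance. When a tree is explored from its root, the number of unexplored infinite subtrees performs a nondecreasing random walk. For laws in the same class, the two walks have the same possible values, and each value is visited with probability bounded away from zero. If we stop both walks at a common value $m$, we are left with $m$ independent copies of $\cT$ and $m$ independent copies of $\cT'$. We collapse each explored part to a point and look for a perfect matching between the copies. This is the original problem again, with no dependence introduced.

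\paragraph*{\bf Many partners}
Asking the second walk to visit a prescribed value loses a constant factor in the probability of matching a given tree. This factor does not depend on $m$. On the other hand, a subtree that is hard to match now has $m$ possible partners. For large $m$ the gain exceeds the loss, and union bounds suffice to close the recursion.

\paragraph*{\bf What is borrowed}
We measure the difficulty of matching by the potential of~\cite{AT}, with exponent $2$. The principle of tracking only the tail of a conditional matching probability goes back to Basu--Sly~\cite{BS}. Three further ideas come from~\cite{AT}: passing to the infinite tree by compactness, cutting a large piece greedily in order to imitate it by a much smaller one, and separating the classes by long stars and deep bushes. Lemma~\ref{lem:size} is a form of the anchored expansion of Galton--Watson trees, due to Chen--Peres~\cite{CP}, and Lemmas~\ref{lem:collapse} and~\ref{lem:median} are folklore. The new step is to combine the synchronised exploration with a matching estimate for large $m$. Everything needed is proved below, apart from textbook facts.

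\subsection{Organisation}
After the notation in \S\ref{sec:notation}, we prove the matching estimate in \S\ref{sec:matching} and describe the exploration in \S\ref{sec:explore}. These give Theorem~\ref{thm:tail} in \S\ref{sec:universality}. The obstructions are in \S\ref{sec:obstructions}, and \S\ref{sec:final} completes the proof of Theorem~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Trees and pieces}
Fix $J\geq2$ bounding the supports of $\theta$ and $\theta'$. A \emph{tree} is a nonempty prefix-closed set of words over $\{1,\dots,J\}$ in which the children of $v$ are $v1,\dots,v\chi_v$, for a child count $\chi_v\geq0$. It has root $\emptyset$, graph metric $d$ and geodesics $[u,v]$. The \emph{subtree at $v$} consists of $v$ and all its descendants. We write $\bbB$ for the binary tree.

A \emph{piece} $P$ is a nonempty finite prefix-closed set of words, with a child count $\chi_v$ for each $v\in P$, such that $vj\in P$ implies $j\leq\chi_v$. Its \emph{exits} are the words $vj\notin P$ with $v\in P$ and $j\leq\chi_v$. We write $|P|$ for the number of vertices, exits excluded. The number of exits is
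\begin{equation}\label{eq:exits}
 e(P)=1+\sum_{v\in P}(\chi_v-1).
\end{equation}
If $e(P)=m$, then $P[x_1,\dots,x_m]$ is the tree obtained by planting the trees $x_1,\dots,x_m$ at the exits, in lexicographic order. A finite connected set of vertices in a tree or a piece, with its inherited child counts, is regarded as a piece rooted at its top vertex.

\subsection{Galton--Watson trees}
We refer to~\cite{LP} for background. Put $\theta(P)=\prod_{v\in P}\theta_{\chi_v}$, and call $P$ a \emph{$\theta$-piece} if $\theta(P)>0$. A tree \emph{begins with} $P$ if it equals $P[x_1,\dots,x_m]$ with $m\geq1$ and every $x_i$ infinite.

An unconditioned Galton--Watson tree has the form $P[x_1,\dots,x_m]$ with probability $\theta(P)$, and the $x_i$ are then independent unconditioned trees. Let $\sigma>0$ be the survival probability. For the conditioned tree $\cT$ and a $\theta$-piece $P$ with $m\geq1$ exits, it follows that
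\begin{equation}\label{eq:branching}
 \begin{gathered}
 \bbP(\cT\text{ begins with }P)=\theta(P)\,\sigma^{m-1},\text{ and given this event,}\\
 \text{the subtrees at the exits are independent copies of }\cT.
 \end{gathered}
\end{equation}
Primes denote the corresponding objects for $\theta'$. The class of a law enters the proof through its \emph{exit set} $E_\theta=\{e(P):\theta(P)>0\}$.

\begin{lemma}[Exit sets]\label{lem:exits}
In the ray and chain classes $E_\theta=1+\Lambda_\theta$. In the full tree class $1\notin E_\theta$, and in the bushy class $E_\theta=\bbN_0$. In every class, each $e\in E_\theta$ is attained by a $\theta$-piece with at most $e+J$ vertices.
\end{lemma}

\begin{proof}
Let $\theta_0=0$. Any nonempty finite list of supported child counts can be placed along a path to form a $\theta$-piece. By \eqref{eq:exits}, the set $E_\theta-1$ therefore consists of the nonempty sums of numbers $k-1$ with $\theta_k>0$. The sum $0$ occurs exactly when $\theta_1>0$, and then needs one vertex. A positive sum $e-1$ needs at most $e-1$ vertices.

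Let $\theta_0>0$, and choose $k\geq2$ with $\theta_k>0$. A single leaf has no exits. For $e\geq1$, a path of $\lceil e/(k-1)\rceil\leq e$ vertices with $k$ children each has between $e+1$ and $e+k-1$ exits. Close the surplus exits with leaves.
\end{proof}

\subsection{Quasi-isometries}
For $D\geq1$, a map $\psi\colon x\to y$ is a \emph{$D$-quasi-isometry} if every vertex of $y$ is within distance $D$ of its image and
\[
 D^{-1}d(u,v)-D\leq d(\psi u,\psi v)\leq D\,d(u,v)+D\qquad(u,v\in x).
\]
We write $x\simeq y$ if such a map exists for some $D$. This is an equivalence relation. At the cost of increasing $D$, we can redefine $\psi$ at the root so that it is \emph{root-preserving}, that is, $\psi(\emptyset)=\emptyset$.

\begin{lemma}[Collapsing]\label{lem:collapse}
Let the trees $x$ and $y$ be partitioned into connected cells of at most $D$ vertices. If collapsing the cells gives isomorphic rooted trees, then there is a root-preserving $D$-quasi-isometry $x\to y$.
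\end{lemma}

\begin{proof}
Let $\psi$ send each cell of $x$ to the top vertex of the corresponding cell of $y$. It preserves the root and has $D$-dense image. If the cells of $u$ and $v$ are at distance $\delta$ in the collapsed tree, then $[u,v]$ and $[\psi u,\psi v]$ each meet exactly $\delta+1$ cells. Both lengths thus lie between $\delta$ and $D\delta+D$, which gives the two inequalities.
\end{proof}

\part{Proof of the classification}

\section{Matching random tuples}\label{sec:matching}

\paragraph*{\bf The potential}
Let $X,X_1,X_2,\dots$ have one law and $Y,Y_1,Y_2,\dots$ another, all of them independent. Let $\approx$ be a measurable relation, called \emph{compatibility}, between the two sample spaces. Put
\[
 q(x)=\bbP(x\not\approx Y),\qquad q'(y)=\bbP(X\not\approx y),\qquad \phi(t)=\frac{t}{(1-t)^2},
\]
with $\phi(1)=\infty$. The \emph{potential} of the relation is
\[
 \Phi=\max\bigl\{\bbE\,\phi(q(X)),\ \bbE\,\phi(q'(Y))\bigr\}.
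\]
For $0\leq t<1$ and integers $m\geq1$,
\begin{equation}\label{eq:phi}
 t\leq\phi(t),\qquad (1-t)^{-2}\leq1+2\phi(t),\qquad \phi(t^m)\leq\frac{\phi(t)}{m^2}.
\end{equation}
The last inequality holds because $(1-t^m)/(1-t)=1+t+\dots+t^{m-1}\geq m\,t^{(m-1)/2}$, by the inequality of arithmetic and geometric means.

\paragraph*{\bf Tuples}
We say that $(x_1,\dots,x_m)$ \emph{matches} $(y_1,\dots,y_m)$ if there is a permutation $\pi$ with $x_i\approx y_{\pi(i)}$ for all $i$. Let $\rho(x_1,\dots,x_m)$ be the probability that $(x_1,\dots,x_m)$ matches $(Y_1,\dots,Y_m)$. In both bounds below, the term linear in $\eps$ carries a factor $1/m$.

\begin{lemma}[Matching estimate]\label{lem:matching}
Suppose that $\Phi\leq\eps\leq1/2$, and let $m\geq2$. Then
\begin{align}
 \bbP\bigl((X_1,\dots,X_m)\text{ does not match }(Y_1,\dots,Y_m)\bigr)&\leq\frac{2\eps}{m}+m^4\eps^2,\label{eq:mean}\\
 \bbE\bigl(\rho(X_1,\dots,X_m)^{-2}-4\bigr)^+&\leq\frac{8\eps}{m}+2^mm^6\eps^2.\label{eq:moment}
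\end{align}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{eq:mean}.}
Consider the bipartite graph of incompatible pairs $(X_i,Y_j)$. If it has no two disjoint edges, then all its edges contain one vertex. If that vertex has a compatible partner, we pair the two and pair the rest arbitrarily. Failure therefore requires two disjoint incompatible pairs, or a vertex with no compatible partner.

Disjoint pairs are independent, and each is incompatible with probability $\bbE\,q(X)\leq\eps$. So the first event has probability at most $m^4\eps^2$. A given $X_i$ has no partner with probability $\bbE\,q(X)^m\leq\eps/m^2$, by \eqref{eq:phi}, and the same bound holds for a given $Y_j$. Summing over the $2m$ vertices gives \eqref{eq:mean}.

\emph{Proof of \eqref{eq:moment}.}
Almost surely $q(X)<1$. Fix $x_1,\dots,x_m$ with $q_i=q(x_i)<1$. As $\rho$ is symmetric, we may assume $q_1\geq\dots\geq q_m$. We claim that
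\begin{equation}\label{eq:rho}
 \rho\geq\prod_{i}(1-q_i)\qquad\text{and}\qquad \rho\geq(1-q_1^m)\Bigl(1-m\sum_{i\geq2}q_i\Bigr).
\end{equation}
The first bound uses the identity permutation. For the second, let $G$ be the event that some $Y_j$ is compatible with $x_1$, so that $\bbP(G)=1-q_1^m$. Let $H_k$ be the event that $Y_k$ is incompatible with one of $x_2,\dots,x_m$, while some $Y_j$ with $j\neq k$ is compatible with $x_1$. By independence, $\bbP(H_k)\leq\bbP(G)\sum_{i\geq2}q_i$. On $G\setminus\bigcup_kH_k$, we can pair $x_1$ with a compatible $Y_j$ and pair the rest arbitrarily. This proves \eqref{eq:rho}.

If $q_2\leq1/(2m^2)$, the second bound and \eqref{eq:phi} give
\[
 \rho^{-2}\leq4(1-q_1^m)^{-2}\leq4+8\phi(q_1)/m^2.
\]
Otherwise $4m^4q_1q_2\geq1$, and the first bound gives
\[
 \rho^{-2}\leq4m^4\phi(q_1)\phi(q_2)\prod_{k\geq3}(1-q_k)^{-2}.
\]
Thus, whatever the order of the $q_i$,
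\[
 (\rho^{-2}-4)^+\leq\frac8{m^2}\sum_i\phi(q_i)+4m^4\sum_{i<j}\phi(q_i)\phi(q_j)\prod_{k\neq i,j}(1-q_k)^{-2}.
\]
Now take expectations, using independence and $\bbE(1-q(X))^{-2}\leq1+2\eps\leq2$.
\end{proof}

\section{Exploring the two trees}\label{sec:explore}

In this section and the next, $\theta$ and $\theta'$ satisfy the hypothesis of Theorem~\ref{thm:tail}. In the bushy case we set $\Lambda=\bbN_0$. Constants depend only on the two laws unless stated otherwise, and are chosen to serve also when the laws are exchanged.

\subsection{The size of a piece}
A large piece with few exits is exponentially unlikely.

\begin{lemma}[Size bound]\label{lem:size}
There are $z,\kappa>1$ such that, for all $m,k\geq0$,
\[
 \bbP\bigl(\cT\text{ begins with some piece $P$ with $e(P)\leq m$ and $|P|\geq k$}\bigr)\leq\kappa^mz^{-k}.
\]
\end{lemma}

\begin{proof}
Let $f(t)=\sum_j\theta_jt^j$. By supercriticality, $f(t)<t$ for all $t<1$ close to $1$. Fix such a $t$, and choose $z,\kappa>1$ with $\kappa^{-1}+zf(t)\leq t$. Let $F_h$ be the sum of $\theta(P)z^{|P|}\kappa^{-e(P)}$ over the pieces whose vertices have depth less than $h$. Each child of the root is either an exit or the top of a smaller piece, so
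\[
 F_0=0,\qquad F_{h+1}=zf(\kappa^{-1}+F_h).
\]
By induction $\kappa^{-1}+F_h\leq t$ for all $h$. Hence $\sum_P\theta(P)z^{|P|}\kappa^{-e(P)}\leq1$. The claim follows from a union bound, since $\cT$ begins with $P$ with probability at most $\theta(P)$.
\end{proof}

\subsection{The exit walk}
Define pieces $P_1\subset P_2\subset\cdots$ of $\cT$ as follows. The piece $P_1$ consists of the root and those subtrees at its children that are finite. To obtain $P_{j+1}$, add to $P_j$ its first exit $v$ and those subtrees at the children of $v$ that are finite. Then $\cT$ begins with every $P_j$.

Suppose that a tree begins with $P$. A vertex of $P$ then has an infinite subtree exactly when it is an ancestor of an exit of $P$. Consequently,
\begin{equation}\label{eq:stopping}
 \begin{gathered}
 \text{if $P$ is a possible value of $P_j$, then all trees that begin with $P$}\\
 \text{have the same exploration $P_1,\dots,P_j=P$.}
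 \end{gathered}
\end{equation}
By \eqref{eq:branching}, given $P_1,\dots,P_j$, the subtrees at the exits of $P_j$ are independent copies of $\cT$. The \emph{exit walk} $1,e(P_1),e(P_2),\dots$ therefore has independent, identically distributed steps in $\{0,\dots,J-1\}$. A step is distributed as the number of children of the root with an infinite subtree, minus one.

The possible steps generate the monoid $\Lambda$. In the chain case this is the definition of $\Lambda$. In the bushy case $0<\sigma<1$, so exactly two children of the root survive with positive probability, and $1$ is a possible step. In particular, both exit walks stay in $1+\Lambda$ and almost surely tend to infinity.

\begin{lemma}[Synchronisation]\label{lem:sync}
There is $c\in(0,1/2]$ such that each exit walk visits any given $m\in1+\Lambda$ with probability at least $2c$. Moreover, for each fixed $N\geq2$, the least integer $M\geq N$ visited by both walks is almost surely finite and has an exponential tail.
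\end{lemma}

\begin{proof}
A submonoid of $\bbN_0$ contains all large multiples of its greatest common divisor. So there is $L\geq1$ such that any difference of two elements of $\Lambda$ which is at least $L$ belongs to $\Lambda$.

For $g\in\Lambda$, each walk has positive probability of ever advancing by exactly $g$. Let $2c$ be the least of these probabilities over both walks and all $g\in\Lambda$ with $g<L+J$. If $g\geq L+J$, then the walk, whose steps are shorter than $J$, reaches a position at which the remaining distance lies in $[L,L+J)$. That distance belongs to $\Lambda$, so the strong Markov property gives the lower bound $2c$ again.

For the second claim, condition on $\cT$. For $i\geq0$, let $b_i$ be the first value of its walk that is at least $N+i(L+2J)$. Then $b_i<N+i(L+2J)+J$. When the walk of $\cT'$ first reaches or passes $b_i$, it is still at least $L$ below $b_{i+1}$. Given its past, it therefore visits $b_{i+1}$ with probability at least $2c$. Hence
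\[
 \bbP\bigl(M\geq N+i(L+2J)+J\bigr)\leq(1-2c)^i.\qedhere
\]
\end{proof}

\paragraph*{\bf Stopped pieces}
For $m\geq2$, let $S_m$ be the first $P_j$ with at least $m$ exits. Then $m\leq e(S_m)<m+J$, and $e(S_m)=m$ exactly when the walk visits $m$. By \eqref{eq:stopping}, for each possible value $P$, the event $\{S_m=P\}$ is the event that $\cT$ begins with $P$. So given $S_m$, the subtrees at its exits are independent copies of $\cT$.

The same applies to the pair $(S_M,S'_M)$. As the walks are nondecreasing, the explorations up to these two pieces determine $M$. For each possible value $(P,P')$, the event $\{S_M=P,\ S'_M=P'\}$ is thus the event that $\cT$ begins with $P$ and $\cT'$ begins with $P'$. Given the pair, the subtrees at the exits are $M$ copies of $\cT$ and $M$ copies of $\cT'$, all independent.

\section{Universality in the chain and bushy regimes}\label{sec:universality}

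\subsection{Matching to finite depth}
Fix an integer $D\geq1$. We define symmetric relations $\approx_n$ on all trees, finite or infinite.

\begin{definition}[Matching to depth $n$]
Any two trees satisfy $x\approx_0y$. We write $x\approx_{n+1}y$ if
\[
 x=P[x_1,\dots,x_m],\qquad y=Q[y_1,\dots,y_m],\qquad x_i\approx_ny_{\pi(i)}\quad(1\leq i\leq m)
\]
for some $m\geq0$, some pieces with $|P|,|Q|\leq D$, and some permutation $\pi$.
\end{definition}

By induction, $x\approx_{n+1}y$ implies $x\approx_ny$. Each relation depends on finitely many generations and is therefore measurable.

\begin{lemma}[Compactness]\label{lem:compact}
If $x\approx_ny$ for all $n$, then there is a root-preserving $D$-quasi-isometry $x\to y$.
\end{lemma}

\begin{proof}
There are finitely many choices of $(P,Q,\pi)$. One of them works for infinitely many $n$, and hence for all $n$. Declare $P$ and $Q$ to be corresponding cells, and repeat the argument for each pair $x_i,y_{\pi(i)}$. A vertex of depth $h$ is assigned to a cell within $h+1$ rounds. The resulting partitions satisfy the hypothesis of Lemma~\ref{lem:collapse}.
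\end{proof}

Put
\[
 r_n(x)=\bbP(x\approx_n\cT'),\qquad q_n(x)=1-r_n(x),
\]
and let $\Phi_n$ be the potential of $\approx_n$ for $X=\cT$ and $Y=\cT'$. Note that $\Phi_0=0$.

\subsection{Imitating a large piece}
A piece with more than $D$ vertices cannot serve as one cell. The other tree can nevertheless imitate it, at an exponential cost whose rate is smaller than the rate in Lemma~\ref{lem:size}.

\begin{lemma}[Imitation]\label{lem:imitate}
There are $A,D_0\geq1$ with the following property. If $D\geq D_0$, $n\geq0$, and $P$ is a $\theta$-piece with $m\geq1$ exits, then for all trees $x_1,\dots,x_m$,
\[
 r_{n+1}\bigl(P[x_1,\dots,x_m]\bigr)\geq A^{-m}z^{-|P|/4}\prod_{i=1}^mr_n(x_i).
\]
\end{lemma}

\begin{proof}
Let $p$ be the least of $\sigma'$ and the positive masses $\theta'_k$. Choose an integer $s\geq1$ with $p^{(J+1)/s}\geq z^{-1/4}$, and set $D_0=J^2s+J$ and $A=p^{-J-2}$.

We first cut $P$ into cells. While at least $s$ vertices remain, choose a deepest vertex with at least $s$ remaining descendants, itself included, and remove these as one cell. The cell is connected and has between $s$ and $1+J(s-1)\leq Js$ vertices. Whatever is finally left at the root forms one more cell. This gives $\ell\leq|P|/s+1$ cells, with exit numbers $e_1,\dots,e_\ell\leq J^2s$. An exit of a cell is either an exit of $P$ or the top of another cell, so $\sum_je_j=m+\ell-1$.

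By Lemma~\ref{lem:exits}, $E_\theta=E_{\theta'}$, and we may replace the $j$th cell by a $\theta'$-piece with $e_j$ exits and at most $e_j+J\leq D$ vertices. Join the new cells in the same pattern as the old ones, keeping the order of the exits. The result is a $\theta'$-piece $Q$ with $m$ exits and
\[
 |Q|\leq m+\ell-1+J\ell\leq m+J+(J+1)|P|/s.
\]
By \eqref{eq:branching}, $\cT'$ begins with $Q$ with probability at least $p^{|Q|+m}\geq A^{-m}z^{-|P|/4}$. Given this event, the subtrees $Y_1,\dots,Y_m$ at its exits satisfy $x_i\approx_nY_i$ for all $i$ with probability $\prod_ir_n(x_i)$.

When both events occur, the subtrees at the tops of corresponding cells are related by $\approx_{n+1}$. This follows by induction from the lowest cells upwards, because all cells have at most $D$ vertices and $\approx_{n+1}$ implies $\approx_n$. At the root cell we obtain $P[x_1,\dots,x_m]\approx_{n+1}\cT'$.
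\end{proof}

\subsection{The induction}

\begin{proposition}[Contraction]\label{prop:step}
There are $C_1\geq1$ and $\gamma>0$ such that, for all sufficiently large $D$, all $n\geq0$ and all $\eps\leq1/2$,
\[
 \Phi_n\leq\eps\quad\Longrightarrow\quad\Phi_{n+1}\leq\frac\eps3+C_1\eps^2+C_1e^{-\gamma D}.
\]
\end{proposition}

\begin{proof}
Fix an integer $N\geq48/c^2$, and let $M$ be as in Lemma~\ref{lem:sync}. Take $D\geq D_0$ so large that $\kappa^{N+J}z^{-D}\leq c$. The implied constants below, and the sufficiently small rate $\gamma>0$, depend only on the two laws. We apply Lemma~\ref{lem:matching} to the relation $\approx_n$. By symmetry it suffices to bound $\bbE\,\phi(q_{n+1}(\cT))$.

\emph{The mean failure probability.}
We have $\cT\approx_{n+1}\cT'$ whenever $|S_M|,|S'_M|\leq D$ and the two $M$-tuples of subtrees at the exits match. Choose $\beta>0$ with $\kappa^\beta<z$. Lemmas~\ref{lem:size} and~\ref{lem:sync} give
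\[
 \bbP(|S_M|>D)\leq\bbP(M>\beta D)+\kappa^{\beta D}z^{-D}=O(e^{-\gamma D}),
\]
and likewise for $S'_M$. Now condition on $(S_M,S'_M)$ and apply \eqref{eq:mean}. Since $M\geq N$ and $\bbE M^4<\infty$,
\begin{equation}\label{eq:failure}
 \bbE\,q_{n+1}(\cT)=\bbP(\cT\not\approx_{n+1}\cT')\leq\frac{2\eps}N+O(\eps^2+e^{-\gamma D}).
\end{equation}

For the rest of the proof, write $S=S_N$, $m=e(S)$ and $\cT=S[X_1,\dots,X_m]$. Then $m\in1+\Lambda$ and $N\leq m<N+J$. Given $S$, the $X_i$ are independent copies of $\cT$.

\emph{Small pieces.}
Fix a realisation of $\cT$ with $|S|\leq D$. By Lemmas~\ref{lem:size} and~\ref{lem:sync}, the piece $S'_m$ has exactly $m$ exits and at most $D$ vertices with probability at least $2c-\kappa^{N+J}z^{-D}\geq c$. Given any such value of $S'_m$, the subtrees at its exits match $(X_1,\dots,X_m)$ with probability $\rho=\rho(X_1,\dots,X_m)$. Hence $r_{n+1}(\cT)\geq c\rho$, and
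\[
 \phi(q_{n+1}(\cT))\leq c^{-2}q_{n+1}(\cT)\,\rho^{-2}\leq c^{-2}\bigl(4q_{n+1}(\cT)+(\rho^{-2}-4)^+\bigr).
\]
We average the first term by \eqref{eq:failure}, and the second by \eqref{eq:moment} conditionally on $S$. This gives
\begin{equation}\label{eq:small}
 \bbE\bigl[\phi(q_{n+1}(\cT));\,|S|\leq D\bigr]\leq\frac{16\eps}{c^2N}+O(\eps^2+e^{-\gamma D}).
\end{equation}

\emph{Large pieces.}
By Lemma~\ref{lem:imitate},
\[
 \phi(q_{n+1}(\cT))\leq r_{n+1}(\cT)^{-2}\leq A^{2m}z^{|S|/2}\prod_{i=1}^mr_n(X_i)^{-2}.
\]
Given $S$, the product has mean at most $(1+2\eps)^m\leq2^m$, by \eqref{eq:phi}. Also $\bbP(|S|=k)\leq\kappa^{N+J}z^{-k}$, by Lemma~\ref{lem:size}. Therefore
\begin{equation}\label{eq:large}
 \bbE\bigl[\phi(q_{n+1}(\cT));\,|S|>D\bigr]\leq(2A^2\kappa)^{N+J}\sum_{k>D}z^{-k/2}=O(e^{-\gamma D}).
\end{equation}
Adding \eqref{eq:small} and \eqref{eq:large} proves the claim, since $16/(c^2N)\leq1/3$.
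\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Put $\eps=3C_1e^{-\gamma D}$, with $D$ so large that Proposition~\ref{prop:step} applies and $C_1\eps\leq1/3$. Then $\Phi_n\leq\eps$ implies $\Phi_{n+1}\leq\eps$. As $\Phi_0=0$, we obtain
\[
 \bbP(\cT\not\approx_n\cT')\leq\Phi_n\leq\eps\qquad(n\geq0).
\]
These failure events increase with $n$. So with probability at least $1-\eps$ we have $\cT\approx_n\cT'$ for all $n$, and Lemma~\ref{lem:compact} provides a root-preserving $D$-quasi-isometry. The finitely many remaining values of $D$ are covered by taking $C\geq3C_1$ large enough.
\end{proof}

\section{Coarse obstructions}\label{sec:obstructions}

\paragraph*{\bf Medians}
The \emph{median} $\med(w,a,b)$ of three vertices of a tree is the vertex common to $[w,a]$, $[w,b]$ and $[a,b]$. It is the point of $[a,b]$ nearest to $w$, and it is a $1$-Lipschitz function of $w$.

\begin{lemma}[Medians are coarsely preserved]\label{lem:median}
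Let $\psi\colon y\to x$ be a $K$-quasi-isometry of trees, and put $K_1=3K^3+2K$. For all $w,a,b\in y$,
\[
 d\bigl(\psi\med(w,a,b),\ \med(\psi w,\psi a,\psi b)\bigr)\leq K_1.
\]
\end{lemma}

\begin{proof}
Write $o=\med(w,a,b)$ and $o'=\med(\psi w,\psi a,\psi b)$. The images of consecutive vertices of $[a,b]$ are joined by geodesics of length at most $2K$. These geodesics cover $[\psi a,\psi b]$, which contains $o'$. So some vertex of $[a,b]$ is mapped within $K$ of $o'$, and the same holds for $[w,a]$ and $[w,b]$. The three vertices so obtained are pairwise within $3K^2$. No component of $y\setminus\{o\}$ meets all three of $[a,b]$, $[w,a]$ and $[w,b]$, so $o$ lies on the geodesic between two of these vertices. Hence $d(\psi o,o')\leq(3K^3+K)+K$.
\end{proof}

\paragraph*{\bf Bushes and stars}
Call a vertex $v$ \emph{$L$-isolated} if it has depth at least $L$ and every other vertex within distance $L$ of $v$ has exactly one child.

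\begin{proposition}[Deterministic obstructions]\label{prop:obstruction}
Let $x\simeq y$ be infinite trees, and suppose that every vertex of $y$ has a child.
\begin{enumerate}[(i)]
\item The finite subtrees at vertices of $x$ have bounded height.
\item Let $k\geq1$. If, for every $L$, the tree $x$ has an $L$-isolated vertex with $k$ children, then $y$ contains a piece with exactly $k$ exits.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi\colon y\to x$ be a root-preserving $K$-quasi-isometry, with $K$ an integer. Put $K_2=K_1+K$.

(i) Suppose that the subtree at $u\in x$ is finite, and let $v$ be one of its vertices. Choose $w\in y$ with $d(\psi w,v)\leq K$. Since $w$ has arbitrarily deep descendants, one of them, say $a$, is mapped outside the subtree at $u$. The geodesic $[\emptyset,\psi a]$ then avoids this subtree. But $w=\med(\emptyset,w,a)$, so Lemma~\ref{lem:median} places $\psi w$ within $K_1$ of that geodesic. Hence $d(u,v)\leq K_2$.

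(ii) Put $R=K(K_2+2K)$ and $L=KR+2K+K_2+1$. Let $v\in x$ be $(L+K)$-isolated with $k$ children. Choose $w\in y$ with $d(\psi w,v)\leq K$, and let $B$ be the closed ball of radius $R$ about $w$. The choices of $R$ and $L$ give, for $a\in y$,
\begin{equation}\label{eq:ball}
 d(\psi a,v)\leq K_2\quad\Longrightarrow\quad a\in B\quad\Longrightarrow\quad d(\psi a,v)<L-K_2.
\end{equation}
Call $a\in y$ \emph{far} if $d(\psi a,v)\geq L$. Far vertices lie outside $B$, and the root is far.

Let $a,b$ be far. By Lemma~\ref{lem:median}, the image of $\med(w,a,b)$ is within $K_2$ of $\med(v,\psi a,\psi b)$. If $v$ separates $\psi a$ from $\psi b$, the latter median equals $v$, so $\med(w,a,b)\in B$ by \eqref{eq:ball}. Otherwise $[v,\psi a]$ and $[v,\psi b]$ share their first $L$ edges, because $v$ is isolated, and \eqref{eq:ball} gives $\med(w,a,b)\notin B$. Since $\med(w,a,b)$ is the point of $[a,b]$ nearest to $w$, we conclude that
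\[
 B\text{ separates $a$ from $b$}\quad\Longleftrightarrow\quad v\text{ separates $\psi a$ from $\psi b$}.
\]

Every component of $y\setminus B$ contains a far vertex: one component contains the root, and the others are the subtrees at the exits of $B$, which are infinite. Every component of $x\setminus\{v\}$ contains a vertex at distance $L+K$ from $v$, and hence, by coarse density, the image of a far vertex. So $\psi$ induces a bijection between the $e(B)+1$ components of $y\setminus B$ and the $k+1$ components of $x\setminus\{v\}$. Thus $e(B)=k$.
\end{proof}

The following observation supplies these configurations in a Galton--Watson tree.

\begin{lemma}[Every piece occurs]\label{lem:occurs}
For any law $\theta$ as in Theorem~\ref{thm:main}, the tree $\cT$ almost surely contains a copy of every $\theta$-piece.
\end{lemma}

\begin{proof}
Let the vertices of a $\theta$-piece $P$ have depth less than $h$. In the unconditioned tree, test for $j=0,1,\dots$ whether the first vertex of generation $jh$, if there is one, is the top of a copy of $P$. The child counts in generations before $jh$ decide the earlier tests and whether this vertex exists. Given these counts, the test succeeds with probability $\theta(P)$ if the vertex exists. So the probability of surviving and failing the first $j$ tests is at most $(1-\theta(P))^j$, which tends to zero. There are only countably many pieces.
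\end{proof}

\section{Proof of the complete classification}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Between finite trees, the constant map to the root is a quasi-isometry. Boundedness is a quasi-isometry invariant, and an infinite locally finite tree is unbounded. This proves the assertion on finite trees. The listed classes of laws are disjoint and exhaustive by their definitions.

\emph{Laws in the same class.}
In $(\mathrm R)$ both trees are the ray. In $(\mathrm F)$, replace each vertex of $\cT$ with $k$ children by a path of $k-1$ vertices with two children each, which is a piece with $k$ exits. This produces $\bbB$, partitioned into cells of fewer than $J$ vertices that collapse back to $\cT$. Lemma~\ref{lem:collapse} gives a root-preserving quasi-isometry $\cT\to\bbB$, and in the same way one from $\bbB$ to $\cT'$. We compose the two. In $(\mathrm C_\Lambda)$ and $(\mathrm B)$, let $D\to\infty$ in Theorem~\ref{thm:tail}.

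\emph{Exactly one law is bushy.}
Say $\theta_0>0=\theta'_0$, and choose $k\geq2$ with $\theta_k>0$. A complete $k$-ary tree of any finite height is a $\theta$-piece without exits. By Lemma~\ref{lem:occurs}, $\cT$ almost surely has finite subtrees of unbounded height. Proposition~\ref{prop:obstruction}(i) gives $\cT\not\simeq\cT'$.

\emph{Different classes, neither bushy.}
After exchanging the laws if necessary, there is $k\geq1$ with
\[
 \theta_1>0,\qquad\theta_k>0,\qquad k\notin E_{\theta'}.
\]
Indeed, if one law lies in $(\mathrm F)$, call it $\theta'$ and take $k=1$. Otherwise both laws charge $1$, and their semigroups differ, the ray having the semigroup $\{0\}$. Some generator $k-1$ of one semigroup, say $\Lambda_\theta$, is then missing from the other. In both cases Lemma~\ref{lem:exits} gives $k\notin E_{\theta'}$.

Consider a path of $L$ one-child vertices, followed by a vertex with $k$ children, each of which starts a path of $L$ one-child vertices. This is a $\theta$-piece. By Lemma~\ref{lem:occurs}, $\cT$ almost surely has an $L$-isolated vertex with $k$ children for every $L$. Almost surely every piece of $\cT'$ is a $\theta'$-piece, and so does not have $k$ exits. Proposition~\ref{prop:obstruction}(ii) gives $\cT\not\simeq\cT'$.
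\end{proof}

\end{document}
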